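# An exact local fluctuation-dissipation relation for aging spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local out-of-equilibrium fluctuation-dissipation relation for short-range Ising spin glasses, in every dimension and at every positive temperature. The response of a box of spins, sorted by the fluctuating correlation of that box, converges to a curve fixed by its equilibrium overlap distribution. Large regions follow this same curve however they are selected from their thermal histories. The full curve requires adding arbitrarily weak finite-range couplings to the Edwards-Anderson Hamiltonian. For the Gaussian model with nothing added, we determine exactly how much of the bond response comes from the remote past.

PACS: 75.10.Nr, 75.50.Lk, 05.70.Ln

A spin glass cooled below its transition keeps evolving for as long as one can observe it. Its correlation $C(t,t_w)$ and integrated response $\chi(t,t_w)$ depend on the waiting time $t_w$ and violate the fluctuation-dissipation theorem (FDT) [1]. Mean-field theory replaces the FDT by a limiting curve $\chi(C)$ [2]. In finite dimensions, however, some regions relax much faster than others, and a bulk curve says little about any one of them.

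Castillo, Chamon, Cugliandolo and Kennett [3] proposed that regions differ only by a reparametrization of time, so that the local pairs $(C_r,\chi_r)$ spread along a single curve. This picture has since been supported by symmetry arguments and simulations [4,5], and found to fail in a solvable coarsening model [6]. Separately, Franz, Mézard, Parisi and Peliti [7] related the bulk curve to the equilibrium overlap distribution. Parisi [8] extended their argument to single sites averaged over histories, and Berthier [9] proposed a connection with box overlaps. The argument of Refs. [7,8] assumes that dynamical averages factorize uniformly in time, or that long-time and weak-perturbation limits commute. To our knowledge, no local relation covering the aging regime has been proved for a short-range spin glass.

Here we prove one, with no factorization or scaling hypothesis. It holds for boxes of any size, it identifies the curve, and it bounds the departures from the curve. The main idea is to use the local correlation itself as the clock. From Ref. [7] we take the strategy of reading responses from the energies of weak random couplings. From recent work on statics [10] we take the observation that Gaussian disorder, conditioned on an equilibrium configuration, is strongly log-concave.

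We consider $N=L^d$ Ising spins on a torus, with
$$H=-\sum_A K_A s_A,\qquad s_A=\prod_{i\in A}s_i,\qquad K_A=J_A+\sqrt{v_A}\,g_A. \tag{1}$$
The sets $A$ are nonempty, have an even number of sites, and have diameter at most a fixed range smaller than $L/2$. The $g_A$ are independent standard Gaussians, and the variances $v_A\ge0$ are translation invariant. In the *Gaussian case*, $J_A=0$. In the *bimodal case*, $J_A$ is an independent random sign on nearest-neighbor bonds and zero otherwise.

Let $V_r$ be the cube of volume $V$ at position $r$, and let $v$ be the smallest $v_A$ among its nonempty even subsets. Our first result needs $v>0$. The Gaussian and $\pm J$ Edwards-Anderson (EA) models acquire this property through arbitrarily weak finite-range couplings that preserve spin-flip symmetry. Similar additions are customary in statics [11].

The spins start at random and follow heat-bath dynamics at inverse temperature $\beta<\infty$. Site $j$ is updated at unit rate and takes the value $s$ with probability $e^{\beta sh_j}/2\cosh\beta h_j$, where $h_j=\sum_{A\ni j}K_As_{A\setminus j}$. A *history* is the initial configuration together with the times and outcomes of all updates up to $t$. We write $\mathbb E$ for the average over couplings and histories, and $\langle\cdot\rangle$ for the Gibbs average.

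The local correlation is
$$C_r(t,t')=\frac1V\sum_{i\in V_r}s_i(t)s_i(t').$$
A small field $h$ acting on an update of $j$ at time $t'$ multiplies the probability of the history by $1+h\,\xi_j(t')+O(h^2)$, where
$$\xi_j(t')=\beta\,[\,s_j(t'+0)-\tanh\beta h_j(t')\,].$$
The usual integrated response $\chi_r(t,t_w)$ is therefore the mean of $V^{-1}\sum_{j\in V_r}\sum_{t_w<t'<t}s_j(t)\xi_j(t')$, with $t'$ running over the updates of $j$ [12].

How can one compare regions whose clocks run at different speeds? We replace the condition $t'>t_w$ by a condition on the correlation:
$$\hat\chi_r(t;q)=\frac1V\sum_{j\in V_r}\ \sum_{0<t'<t}s_j(t)\,\xi_j(t')\;\theta_q\big(C^{(j)}_r(t,t')\big). \tag{2}$$
Here $C_r^{(j)}$ is $C_r$ without the term $i=j$, and $q$ is any nonnegative value that $C_r$ can take. The function $\theta_q(C)$ equals $\operatorname{sgn}C$ for $|C|>q$ and zero otherwise. The sign accounts for spin-flip symmetry.

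Let $\hat\chi_W$ be the average of Eq. (2) over the positions $r$ in a region $W$. We study its mean restricted to an event $\mathcal E$, in the spirit of Ref. [5]. This is a true linear response. Each term of $\mathbb E[1_{\mathcal E}\hat\chi_r]$ is the derivative of the mean of $1_{\mathcal E}\,s_j(t)\,\theta_q$ with respect to a field pulse on $j$ at time $t'$.

On the static side, let $q_V=V^{-1}\sum_{i\in V_r}s_is_i'$ be the box overlap of two equilibrium replicas on the same torus. Let $x_V(q)$ be the disorder-averaged probability that $|q_V|\le q$, and set
$$\chi_V(q)=\beta\int_q^1x_V(q')\,dq'=\beta\big[1-\mathbb E\langle\max(|q_V|,q)\rangle\big]. \tag{3}$$

Our first result is the following. *Let $v>0$, and let $\mathcal E$ be any event of positive probability determined by the history. In the Gaussian case, for $t\ge2$ and $L\ge\ln t$,*
$$\Big|\,\mathbb E\big[\hat\chi_W(t;q)\,\big|\,\mathcal E\big]-\chi_V(q)\Big|\le\frac{|W|^{-1/2}+\sqrt{2\delta(t)}}{\sqrt{v\,\mathbb P(\mathcal E)}},\qquad \delta(t)=\frac{c}{(\ln t)^{1/d}}. \tag{4}$$
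*The constant $c$ depends only on $\beta$, $d$, the range, and an upper bound on the variances. In the bimodal case, for Lebesgue-almost every choice of the nonzero variances, the left side tends to zero as $L\to\infty$, then $t\to\infty$, then $|W|\to\infty$ along cubes. This convergence is uniform over events whose probability is bounded below.*

The event $\mathcal E$ may select the histories in which $W$ is unusually fast or unusually slow. It may also prescribe the correlation of $W$ at several waiting times. All such populations share one curve, with local fluctuation-dissipation ratio $x_V(q)$. In the Gaussian case the added couplings may even be sent to zero, provided that $v\gg\delta(t)+1/|W|$.

Equation (4) is the reparametrization-invariant form of the prediction of Ref. [3]. There $C_r(t,t')$ is taken to be positive and increasing in $t'$. The conditions $t'>t_w$ and $C_r(t,t')>C_r(t,t_w)$ then coincide, and Eq. (2) at $q=C_r(t,t_w)$ is the usual two-time response, up to the omitted site. Equation (4) holds whether or not the correlation is monotonic.

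The proof has three steps. We convert the response into a one-time quantity, show that the free energy density equilibrates, and deduce that the one-time quantity concentrates.

For the first step, define on $u\in\{\pm1\}^{V_r}$ the function
$$F(u)=\max\Big(\Big|\frac1V\sum_iu_i\Big|,\,q\Big)=\sum_{A\subset V_r}F_A\,u_A .$$
Only even sets appear, because $F(-u)=F(u)$. Let $\partial_jF$ be half the difference between the values of $F$ at $u_j=1$ and $u_j=-1$. The integers $\sum_{i\ne j}u_i$ and $Vq$ have opposite parity, so
$$\partial_jF=\sum_{A\ni j}F_A\,u_{A\setminus j}=\frac1V\,\theta_q\Big(\frac1V\sum_{i\ne j}u_i\Big). \tag{5}$$
Squaring, averaging over uniform $u$ and summing over $j$ gives
$$\sum_{A\neq\emptyset}F_A^2\le\sum_A|A|F_A^2\le 1/V. \tag{6}$$

The probability of a history depends on $g_A$ only through the update probabilities. Its logarithmic derivative is $\sqrt{v_A}\sum_{j\in A}\sum_{t'}s_{A\setminus j}(t')\xi_j(t')$, which is bounded by a constant times a Poisson variable. Introduce the gauge-invariant variables $y_A=g_As_A$, and put $u_i=s_i(t)s_i(t')$. Gaussian integration by parts gives
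$$\mathbb E[1_{\mathcal E}\,y_A(t)]=\sqrt{v_A}\;\mathbb E\Big[1_{\mathcal E}\sum_{j\in A}\sum_{t'}s_j(t)\,\xi_j(t')\,u_{A\setminus j}\Big]. \tag{7}$$
We multiply by $F_A/\sqrt{v_A}$, sum over $A$, and use Eq. (5). The result is an identity valid at all times:
$$\mathbb E[1_{\mathcal E}\,\hat\chi_W(t;q)]=\mathbb E[1_{\mathcal E}\,U_W(y(t))],\qquad U_r(y)=\sum_{\emptyset\ne A\subset V_r}\frac{F_A\,y_A}{\sqrt{v_A}}, \tag{8}$$
where $U_W$ is the average of $U_r$ over $W$. It remains to show that $U_W(y(t))$ is close to the constant $\chi_V(q)$.

The second step is a quantitative version of Holley's free-energy argument [13]. Write $\rho[f]$ for the mean of $f$ under a law $\rho$, and $S(\rho|\pi)=\rho[\ln(\rho/\pi)]$ for the relative entropy. We use three standard facts [14]:

- Pinsker's inequality, $\|\rho-\pi\|_1\le\sqrt{2S(\rho|\pi)}$.
- The entropy inequality, $\rho[f]\le S(\rho|\pi)+\ln\pi[e^f]$.
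- Han's inequality for a product law, $S(\rho|\otimes_B\pi_B)\le\sum_B\rho\big[S(\rho(\cdot|s_{B^c})|\pi_B)\big]$.

At fixed couplings, let $\mu$ be the Gibbs measure, $\mu_t$ the law of the spins at time $t$, and $D(t)=S(\mu_t|\mu)$. We claim that in both cases, and for any initial law, even one that depends on the couplings,
$$\mathbb E\,D(t)\le N\delta(t). \tag{9}$$

Let $P_i$ be the update of site $i$, and $D_i=S(\mu_t|\mu_tP_i)$. The chain rule gives $S(\mu_tP_i|\mu)=D-D_i$. Since $\dot\mu_t=\sum_i(\mu_tP_i-\mu_t)$ and $S(\cdot|\mu)$ is convex,
$$-\dot D\ge\sum_iD_i. \tag{10}$$

Cut the torus into rectangular blocks $B$ with sides between $b$ and $2b$. Let $M_B$ be the sum of $|K_A|$ over the sets that meet $B$. Let $\Gamma_B$ be the same sum over those that also meet its complement. Removing all couplings between blocks gives a product Gibbs measure $\pi=\otimes_B\pi_B$, with
$$|\ln(\mu/\pi)|\le2\beta\sum_B\Gamma_B,\qquad\big|\ln[\mu(\cdot|s_{B^c})/\pi_B]\big|\le2\beta\Gamma_B.$$
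Han's inequality then yields
$$D\le\sum_B(D_B+4\beta\Gamma_B),\qquad D_B=\mu_t\big[S\big(\mu_t(\cdot|s_{B^c})\,\big|\,\mu(\cdot|s_{B^c})\big)\big].$$

The conditional Gibbs weights in $B$ differ from one another by a factor of at most $e^{2\beta M_B}$. Hence
$$D_B\le e^{2\beta M_B}\sum_{i\in B}D_i,\qquad D_B\le|B|\ln2+2\beta M_B. \tag{11}$$
The second bound follows from the smallest weight. The first is the Holley-Stroock comparison [15], which goes as follows. Let $f$ be the ratio of the two conditional laws. Each entropy is the minimum over $a>0$ of the Gibbs mean of $f\ln(f/a)-f+a\ge0$, with $a$ constant for $D_B$ and independent of $s_i$ for $D_i$. One replaces the Gibbs weights by uniform ones, applies Han's inequality site by site, and changes the weights back.

The mean and variance of $M_B$ are at most $c_0|B|$, and $\mathbb E\Gamma_B=O(b^{d-1})$. We use the first bound in Eq. (11) when $M_B\le2c_0|B|$, and the second otherwise. By Chebyshev's inequality, the second case contributes $O(1)$ per block on average. Thus
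$$\mathbb ED(t)\le e^{c_1b^d}\,\mathbb E\sum_iD_i(t)+c_2N/b,$$
where we may take $c_1\ge1$. Now $D$ decreases in time, and $D(0)\le N\ln2+2\beta\sum_A|K_A|$ has mean at most $c_3N$. Integrating over $[0,t]$ and using Eq. (10), we obtain
$$\mathbb ED(t)/N\le c_3\,e^{c_1b^d}/t+c_2/b .$$
The choice $b=\max\{1,\lfloor(\ln t/2c_1)^{1/d}\rfloor\}$ proves Eq. (9).

For the third step, consider first the Gaussian case. Let $\nu_t$ be the law of the vector $y(t)$, averaged over the disorder, and let $\nu$ be its equilibrium law. The partition function $Z$ and the Gaussian density are unchanged by $g_A\to g_As_A$. Therefore
$$\nu(y)\propto\exp\Big[-\tfrac12|y|^2+\beta\sum_A\sqrt{v_A}\,y_A-\ln Z(y)\Big].$$
Because $\ln Z$ is convex, the Hessian of $-\ln\nu$ is at least the identity at every temperature.

Any such law obeys the Brascamp-Lieb inequality $\mathrm{Var}_\nu f\le\nu[|\nabla f|^2]$ [16]. It also obeys the transport inequality [17]: every law $\nu'$ can be coupled to $\nu$ so that
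$$\mathbb E|y'-y|^2\le2S(\nu'|\nu). \tag{12}$$
Passing from $(g,s)$ to $y$ cannot increase relative entropy, so $S(\nu_t|\nu)\le N\delta(t)$. Both laws are translation invariant. By averaging over translations, we may take their coupling to be invariant too.

Each set $A$ lies in at most $V$ boxes. Under this coupling, $\sum_{A\subset V_r}\mathbb E(y'_A-y_A)^2\le2V\delta(t)$. The Cauchy-Schwarz inequality and Eq. (6) then give
$$\mathbb E[U_W(y')-U_W(y)]^2\le2\delta(t)/v.$$
The same counting gives
$$\mathrm{Var}_\nu U_W\le|\nabla U_W|^2\le\frac{V}{|W|^2}\sum_{r\in W}\sum_{\emptyset\neq A\subset V_r}\frac{F_A^2}{v_A}\le\frac1{v|W|}.$$
Finally, integration by parts in equilibrium gives
$$\mathbb E\langle y_A\rangle=\beta\sqrt{v_A}\,\big(1-\mathbb E\langle s_A\rangle^2\big). \tag{13}$$
Hence the equilibrium mean of $U_W$ is $\beta[F(1,\dots,1)-\mathbb E\langle F(ss')\rangle]=\chi_V(q)$.

The root-mean-square distance between $U_W(y(t))$ and $\chi_V(q)$ is therefore at most $[\,|W|^{-1/2}+\sqrt{2\delta(t)}\,]/\sqrt v$. Applying the Cauchy-Schwarz inequality in Eq. (8) proves Eq. (4).

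In the bimodal case we use convexity instead. The limiting pressure $p=\lim N^{-1}\mathbb E\ln Z$ is convex in the finitely many amplitudes $\epsilon_A=\sqrt{v_A}$, so it is differentiable almost everywhere. At such a point, $\mathbb E\langle y_A\rangle\to m_A=\beta^{-1}\partial p/\partial\epsilon_A$ as $L\to\infty$.

Take the blocks to be cubes of side $b$. The leftover sites form a vanishing fraction as $L\to\infty$. Let $X_B$ be the sum of $y$ over the translates of $A$ inside $B$. For $\lambda>0$, the entropy inequality relative to $\pi$ and the bound $e^{|z|}\le e^z+e^{-z}$ give
$$\beta\lambda\sum_B\mu_t\big[\,|X_B-|B|m_A|\,\big]\le D(t)+2\beta\sum_B\Gamma_B+\sum_B\Big\{\ln2+\max_\pm\Big[\ln\frac{Z_B(\epsilon_A\pm\lambda)}{Z_B(\epsilon_A)}\mp\beta\lambda|B|m_A\Big]\Big\},$$
where $Z_B$ is the partition function of the isolated block.

We average over the disorder, divide by $\beta\lambda N$, and let $L$, $t$ and $b$ diverge in that order. For finite-range interactions, $|B|^{-1}\ln Z_B\to p$ in mean. The right side thus tends to
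$$\max_\pm\,[\,p(\epsilon_A\pm\lambda)-p(\epsilon_A)\mp\beta\lambda m_A\,]/\beta\lambda,$$
which vanishes as $\lambda\to0$. So the average of each $y_A(t)$ over a large cube tends to $m_A$ in mean. By Eq. (13), which also holds in this case, $\mathbb E|U_W-\chi_V(q)|\to0$. Equation (8) completes the proof.

Is the local curve also the bulk curve? The numerical test in Ref. [3] treats them as approximately equal, and Eq. (3) shows when this can be exact. Let $\chi_N$ be Eq. (3) for the whole torus. The global overlap is an average of box overlaps and $\max(|\cdot|,q)$ is convex, so $\chi_V\le\chi_N$. Moreover, $\chi_V$ is concave. If the two-time pairs $(C_r,\chi_r)$ lie on $\chi_V$ with $C_r\ge0$, their averages must satisfy
$$\chi(t,t_w)=\mathbb E\,\chi_V(C_r)\le\chi_V\big(C(t,t_w)\big)\le\chi_N\big(C(t,t_w)\big).$$
The first inequality is strict whenever $|q_V|$ has weight strictly inside the range of $C_r$. The bulk point can therefore lie on the local curve only if the local fluctuations are confined to a straight segment of it.

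We next ask how much of the response is due to aging. From here on we take the Gaussian case and drop the condition $v>0$, so the plain nearest-neighbor EA model is included. Fix a set $A$ with $v_A>0$, for example a bond. Let $C_A(t,t_w)=\mathbb E[s_A(t)s_A(t_w)]$. Let $\chi_A(t,t_w)$ be the mean linear response of $s_A(t)$ to an increase of $K_A$ during $[t_w,t]$.

For two replicas put $Q=N^{-1}\sum_xs_{A+x}s'_{A+x}$, which is the link overlap when $A$ is a bond. Define
$$\bar q_A=\lim_{L\to\infty}\mathbb E\langle Q\rangle,\qquad q_A^+=\lim_{\lambda\downarrow0}\lim_{L\to\infty}\frac{\mathbb E\ln\langle e^{\lambda NQ}\rangle}{\lambda N}.$$
In $q_A^+$, the inner limit exists because two coupled replicas form a finite-range model, and the outer limit exists by monotonicity. The inequality $q_A^+>\bar q_A$ means that an infinitesimal attraction between replicas shifts their overlap. This is a standard criterion for replica symmetry breaking [18].

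Our second result is this. *As $L\to\infty$, then $t\to\infty$, then $\tau\to\infty$,*
$$C_A(t,t-\tau)\to q_A^+,\qquad \chi_A(t,0)-\chi_A(t,t-\tau)\to\beta\,(q_A^+-\bar q_A). \tag{14}$$
*A perturbation acting from the quench until $t-\tau$ thus leaves a lasting response if and only if $q_A^+>\bar q_A$.* This is the short-range counterpart of the mean-field gap between field-cooled and zero-field-cooled susceptibilities.

To prove it, note first that Eqs. (7), (12) and (13) give
$$\big|\chi_A(t,0)-\beta(1-\mathbb E\langle Q\rangle)\big|\le\sqrt{2\delta(t)/v_A}. \tag{15}$$
Finite-time averages converge as $L\to\infty$, so this also shows that $\bar q_A$ exists.

The recent response obeys the FDT, by a bound of the type found in Ref. [19]. At fixed couplings, let $\phi$ be the mean of $s_A(t)$ given the configuration at $t'$. The impulse response and the derivative of the correlation are
$$R_A=\beta\sum_{j\in A}\mu_{t'}\big[P_j(s_A\phi)-(P_js_A)(P_j\phi)\big],\qquad \partial_{t'}C_A=\sum_{j\in A}\mu_{t'}\big[P_j(s_A\phi)-s_AP_j\phi\big].$$
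Hence $\beta\partial_{t'}C_A-R_A=\beta\sum_{j\in A}(\mu_{t'}P_j-\mu_{t'})[s_AP_j\phi]$. By Pinsker's inequality, its modulus is at most $\beta\sum_{j\in A}\sqrt{2D_j}$. We average and integrate, using Eqs. (9) and (10) and translation invariance, to find
$$\big|\chi_A(t,t-\tau)-\beta[1-C_A(t,t-\tau)]\big|\le\beta|A|\sqrt{2\tau\,\delta(t-\tau)}. \tag{16}$$
By Eqs. (15) and (16), only the first limit in Eq. (14) remains to be proved.

For the upper bound, apply Eq. (9) up to time $t-\tau$, and again from the configuration reached at that time. By the chain rule, the law of $(s(t-\tau),s(t))$ has mean entropy at most $N[\delta(t-\tau)+\delta(\tau)]$ relative to $\mu\otimes\mu$. The entropy inequality gives
$$C_A(t,t-\tau)\le\frac{\delta(t-\tau)+\delta(\tau)}{\lambda}+\frac{\mathbb E\ln\langle e^{\lambda NQ}\rangle}{\lambda N}.$$
Taking the three limits and then $\lambda\downarrow0$ yields $\limsup C_A\le q_A^+$.

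For the lower bound, let $\phi^\tau_x(s)$ be the mean of $s_{A+x}$ after a time $\tau$, starting from $s$. Define
$$G_1=\frac1N\sum_xs_{A+x}\,\phi_x^{\tau},\qquad G_2=\frac1N\sum_x\big(\phi_x^{\tau/2}\big)^2 .$$
By reversibility, both have the same equilibrium mean $C_A^{\rm eq}(\tau)$. By gauge invariance, both depend only on $y$. They can be computed from the all-up initial state with couplings $\sqrt{v_{A'}}\,y_{A'}$.

Run two such systems, $y$ and $y'$, with the same update times and random numbers. The probability $a_i$ that they disagree at site $i$ satisfies
$$\dot a_i\le\sum_{k\sim i}a_k+\frac\beta2\sum_{A'\ni i}\sqrt{v_{A'}}\,|y_{A'}-y'_{A'}|,$$
where $k$ runs over the boundedly many sites that interact with $i$. Summing over $i$ and using the Gronwall and Cauchy-Schwarz inequalities, we find
$$|G_{1,2}(y)-G_{1,2}(y')|\le c(\tau)\,|y-y'|/\sqrt N. \tag{17}$$
Applied to $G_1$, Eqs. (12) and (17) give
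$$|C_A(t,t-\tau)-C_A^{\rm eq}(\tau)|\le c(\tau)\sqrt{2\delta(t-\tau)}.$$

Now draw two replicas from $\rho\propto e^{\lambda NQ}\,\mu\otimes\mu$. The relative entropy of $\rho$ is $\lambda N\rho[Q]-\ln\langle e^{\lambda NQ}\rangle$, which lies between $0$ and $2\lambda N$. Its positivity implies $\liminf_L\mathbb E\rho[Q]\ge q_A^+$.

Let the replicas evolve independently for a time $\tau/2$. Each spin enters $|A|$ terms of $Q$, so Pinsker's inequality bounds the rate of change of the mean overlap by $(|A|/N)\sum_k\sqrt{2D_k}$, summed over all $2N$ spins. By Eq. (10) for the pair, the total change is at most $2|A|\sqrt{\lambda\tau}$. The final mean overlap is
$$\frac1N\sum_x\rho\big[\phi_x^{\tau/2}(s)\,\phi_x^{\tau/2}(s')\big]\le\rho[G_2].$$
The one-replica marginal of $\rho$ has relative entropy at most $2\lambda N$. Equations (12) and (17) therefore give $\mathbb E\rho[G_2]\le C_A^{\rm eq}(\tau)+2c(\tau)\sqrt\lambda$. Letting $L\to\infty$ and then $\lambda\downarrow0$, we obtain $\liminf_LC_A^{\rm eq}(\tau)\ge q_A^+$ for every $\tau$. This proves Eq. (14).

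When $v>0$, we can sum these relations with the coefficients $F_A$ to split the local curve into two parts. Recent times contribute the FDT value $\beta[1-\mathbb E\max(|C_r(t,t-\tau)|,q)]$. The aging regime supplies the remainder, $\beta\sum_{A\ne\emptyset}F_A(q_A^+-\bar q_A)$.

To summarize, once time is measured by the local correlation, the fast and slow regions of a short-range spin glass obey one fluctuation-dissipation relation, and equilibrium box overlaps determine it. Several questions remain open. We have not obtained the full curve with the added couplings set exactly to zero. We have not proved the monotonicity of $C_r$ that turns Eq. (4) into a statement at fixed $t_w$, nor the $t/t_w$ scaling of its distribution reported in Ref. [3]. Whether $q_A^+>\bar q_A$ in three dimensions is also undecided, although Eq. (14) shows that this static question is equivalent to a dynamical one. Since Eq. (2) is a weighted histogram that needs no applied field, it can be measured in standard aging simulations and compared with equilibrium box overlaps without adjustable parameters.

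**References**

[1] D. Hérisson and M. Ocio, Phys. Rev. Lett. **88**, 257202 (2002).

[2] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); J. Phys. A **27**, 5749 (1994).

[3] H. E. Castillo, C. Chamon, L. F. Cugliandolo and M. P. Kennett, Phys. Rev. Lett. **88**, 237201 (2002), cond-mat/0112272.

[4] C. Chamon, M. P. Kennett, H. E. Castillo and L. F. Cugliandolo, Phys. Rev. Lett. **89**, 217201 (2002); C. Chamon and L. F. Cugliandolo, J. Stat. Mech. P07022 (2007).

[5] C. Chamon, F. Corberi and L. F. Cugliandolo, arXiv:1105.2949.

[6] C. Chamon, L. F. Cugliandolo and H. Yoshino, cond-mat/0506297.

[7] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998); J. Stat. Phys. **97**, 459 (1999).

[8] G. Parisi, cond-mat/0208070; cond-mat/0211608.

[9] L. Berthier, cond-mat/0303453.

[10] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737; P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098; and references therein. See also P. M. Aronow and P. Lopatto, arXiv:2609.09103, and Y. R. Pei, Zenodo 25120695 (2026).

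[11] S. Franz and F. L. Toninelli, J. Phys. A **37**, 7433 (2004); P. Contucci, E. Mingione and S. Starr, J. Stat. Phys. **151**, 809 (2013).

[12] C. Chatelain, J. Phys. A **36**, 10739 (2003); F. Ricci-Tersenghi, Phys. Rev. E **68**, 065104(R) (2003).

[13] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 4.

[15] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[17] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[18] G. Parisi and M. A. Virasoro, J. Phys. France **50**, 3317 (1989).

[19] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).
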